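\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Unimodular lattices without roots and with the fourth longest shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies asked how large the rank $n$ of a unimodular lattice without vectors of norm $1$ can be if all its characteristic vectors have norm at least $n-8k$. He showed that the answer is $23$ for $k=1$. For lattices without roots, Nebe and Venkov showed that it is $46$ for $k=2$. We solve the case $k=3$ for lattices without roots. The rank is at most $69$, and equality holds only for the sum of three copies of the shorter Leech lattice. We give applications to ternary codes and to definite four-manifolds.
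\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a positive definite unimodular lattice of rank $n$ with bilinear form $(-,-)$. The \textit{norm} of $x\in L\otimes\RR$ is $(x,x)$, and a \textit{root} is a vector of $L$ of norm $2$. A vector $\xi\in L$ is \textit{characteristic} if
$$
(\xi,x)\equiv (x,x) \bmod 2 \quad \text{for all } x\in L.
$$
The halves of the characteristic vectors form a coset $S$ of $L$, called the \textit{shadow}. Let $\sigma(L)$ be the least norm of a characteristic vector. It is congruent to $n$ modulo $8$, and we call the integer
$$
k(L)=\frac{n-\sigma(L)}{8}
$$
the \textit{defect} of $L$. The defect is additive in orthogonal sums. Elkies \cite{Elk95a} proved that $k(L)\geq 0$, with equality only for $L=\ZZ^n$. Through this theorem the defect enters the study of smooth four-manifolds with definite intersection form (see \cite{OS03}).

A summand $\ZZ$ does not change the defect, so one considers lattices without vectors of norm $1$. Elkies \cite{Elk95b} classified those of defect $1$. Their rank is at most $23$, and this value is attained by the shorter Leech lattice $O_{23}$, the only unimodular lattice of rank $23$ and minimum at least $3$ (see \cite[Chapter 16]{CS99}). He asked for a bound on the rank when the defect is any given $k$. The orthogonal sum $kO_{23}$ shows that no such bound can be less than $23k$.

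Gaulter \cite{Gau98} obtained the bounds $2907$ for $k=2$ and $8388630$ for $k=3$, and later lowered the first one to $89$ in \cite{Gau07}. For lattices without roots, Nebe and Venkov \cite{NV03} found the sharp bound $46$ for $k=2$ and showed that only $2O_{23}$ attains it. To our knowledge, no sharp bound has been obtained for any $k\geq 3$, with or without roots. We prove the following.

\begin{theorem}\label{th:main}
Let $L$ be a positive definite unimodular lattice of rank $n$ and minimum at least $3$. If $\sigma(L)\geq n-24$, then $n\leq 69$. Moreover, $n=69$ if and only if $L\cong 3O_{23}$.
\end{theorem}

Our proof uses the absence of roots in an essential way. The sharp bound for lattices of defect $3$ which have roots is not determined here.

The proof starts from a double count due to Nebe and Venkov. Let $m(u)$ be the number of ways to write a vector $u$ of norm $4$ as an unordered sum of two vectors of norm $3$. Theta series give the average of $m(u)$, while the geometry around $u$ leads to the bound $m(u)\leq 22$. In defect $2$ the number of vectors of norm $3$ is determined by $n$, and these vectors form a spherical $2$-design. In defect $3$ the theta series no longer impose either property. Even if the design property is assumed, the bound $m(u)\leq 22$ does not exclude the ranks $70$ and $71$.

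We add two ingredients. The first is a splitting criterion: if $19\leq m(u)\leq 22$ and more than $512$ vectors of norm $3$ have inner product $1$ with $u$, then $O_{23}$ is an orthogonal summand. When there is no such summand, this bounds $m(u)$ by a convex function of a second moment. The second is to use this convexity to pass to the eigenvalues of the second moment matrix, which replaces the design property.

In \S\ref{Sec:notations} we set up the notation and quote the results that we need. \S\ref{Sec:theta} contains the identities coming from theta series. The splitting criterion is established in \S\ref{Sec:norm four}, and Theorem \ref{th:main} in \S\ref{Sec:proof}. Two applications follow in \S\ref{Sec:applications}.

\section{Notations and basic lemmas}\label{Sec:notations}
All lattices are positive definite and integral. We write $L_j$ for the set of vectors of norm $j$ in $L$. We use two classification results.

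\begin{lemma}[Elkies \cite{Elk95a, Elk95b}]\label{Lem:Elkies}
A unimodular lattice of defect at most $1$ without vectors of norm $1$ has rank at most $23$. The lattice $O_{23}$ has defect $1$.
\end{lemma}

\begin{lemma}[Nebe--Venkov \cite{NV03}]\label{Lem:NV}
An odd unimodular lattice of defect $2$ and minimum at least $3$ has rank at most $46$. If its rank is $46$, then it is isometric to $2O_{23}$.
\end{lemma}

Assume that $L$ has minimum at least $3$. Then
\begin{equation}\label{eq:ip}
\abs{(v,v')}\leq 1 \quad (v,v'\in L_3,\ v'\neq\pm v), \qquad \abs{(v,u)}\leq 2 \quad (v\in L_3,\ u\in L_4).
\end{equation}
We define a positive semidefinite symmetric operator $G$ on $L\otimes\RR$ by
$$
G[x]:=(Gx,x)=\sum_{v\in L_3}(v,x)^2 .
$$
Its trace is $3\abs{L_3}$. For $u\in L_4$ we put
$$
V(u)=\{v\in L_3 : (v,u)=2\}, \qquad W(u)=\{w\in L_3 : (w,u)=1\}.
$$
The map $v\mapsto u-v$ is an involution of $V(u)$ without fixed points, so $\abs{V(u)}=2m(u)$. By \eqref{eq:ip},
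\begin{equation}\label{eq:Gu}
G[u]=2\abs{W(u)}+16m(u).
\end{equation}

The next two lemmas go back to \cite{NV03}. We prove them in the form in which they will be used.

\begin{lemma}\label{Lem:count}
If $L$ has minimum at least $3$, then
$$
\sum_{u\in L_4}2m(u)=\frac12\tr(G^2)-3\tr(G).
$$
\end{lemma}

\begin{proof}
The left side counts the ordered pairs $(v,v')$ in $L_3$ with inner product $-1$. By \eqref{eq:ip}, a given $v$ has $(G[v]-18)/2$ such partners. Now sum over $v$, using $\sum_{v}G[v]=\tr(G^2)$ and $9\abs{L_3}=3\tr(G)$.
\end{proof}

\begin{lemma}\label{Lem:frame}
Let $L$ have minimum at least $3$, let $u\in L_4$ and $m=m(u)$. Choose representatives $v_1,\dots,v_m$ of the pairs $\{v,u-v\}$ in $V(u)$, and put $r_i=v_i-u/2$.
\begin{enumerate}
\item The vectors $u,r_1,\dots,r_m$ are pairwise orthogonal, and $(r_i,r_i)=2$.
\item If $x\in L$ and $(x,u)$ is odd, then $m\leq 8(x,x)-2$.
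\item Every $w\in W(u)$ has the form
$$
w=\frac14u+\frac14\sum_{i=1}^m\epsilon_i(w)r_i+\rho(w), \qquad \epsilon_i(w)=\pm1,
$$
where $\rho(w)$ is orthogonal to $u,r_1,\dots,r_m$ and has norm $(22-m)/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(r_i,u)=0$ and $(r_i,r_i)=2$. For $i\neq l$ the integers $(v_i,v_l)$ and $(u-v_i,v_l)$ have sum $2$ and are at most $1$. Hence $(v_i,v_l)=1$, which means $(r_i,r_l)=0$. This is (1).

If $(x,u)$ is odd, then $(x,r_i)\in\frac12+\ZZ$ for all $i$. Projecting $x$ to the span of $u,r_1,\dots,r_m$ gives $(x,x)\geq \frac14+\frac m8$, which is (2).

For $w\in W(u)$ the integers $(w,v_i)$ and $(w,u-v_i)$ have sum $1$ and are at most $1$. Thus $(w,r_i)=\pm\frac12$, and (3) follows.
\end{proof}

\section{The theta series approach}\label{Sec:theta}
Let $q=e^{\pi i\tau}$ and let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants, so that $\theta_3=\sum_{j\in\ZZ}q^{j^2}$. We put
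$$
\lambda=\frac{\theta_2^4}{\theta_3^4}=16q-128q^2+\cdots, \qquad
t=\frac{\lambda(1-\lambda)}{16}=q-24q^2+300q^3-2624q^4+\cdots.
$$
The function $\theta_3$ has no zeros in the upper half plane, and $\lambda$ identifies the modular curve of $\Gamma(2)$ with $\CC\setminus\{0,1\}$. We recall the formulas
\begin{align*}
\theta_3(-1/\tau)&=(\tau/i)^{1/2}\theta_3(\tau), & \lambda(-1/\tau)&=1-\lambda(\tau),\\
\theta_3(1-1/\tau)&=(\tau/i)^{1/2}\theta_2(\tau), & \lambda(1-1/\tau)&=-\tfrac1{16}q^{-1}+O(1).
\end{align*}

Let $L$ be unimodular of rank $n$. For a coset $A$ of $L$, a polynomial $P$ and $z\in L$, we write
$$
\Theta(A,P)=\sum_{x\in A}P(x)q^{(x,x)}, \qquad \Theta_z(P)=\sum_{x\in L}(-1)^{(x,z)}P(x)q^{(x,x)}.
$$
If $P$ is harmonic and homogeneous of degree $2e$, then Poisson summation gives
\begin{equation}\label{eq:Poisson}
\begin{split}
\Theta_z(P)(-1/\tau)&=(-1)^e(\tau/i)^{n/2+2e}\,\Theta(L+z/2,P)(\tau),\\
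\Theta_z(P)(1-1/\tau)&=(-1)^e(\tau/i)^{n/2+2e}\,\Theta(S+z/2,P)(\tau).
\end{split}
\end{equation}
The second formula follows from the first, because $\Theta_z(P)(\tau+1)=\Theta_{z+\xi}(P)(\tau)$ for any characteristic vector $\xi$.

Parts (1) and (2) of the following lemma belong to the shadow theory of \cite{Elk95b, NV03}.

\begin{lemma}\label{Lem:poly}
Let $L$ be a unimodular lattice of rank $n$ and defect at most $k$.
\begin{enumerate}
\item $\Theta(L,1)=\theta_3^nf(t)$, where $f$ is a polynomial of degree at most $k$.
\item If $P$ is a harmonic quadratic form, then $\Theta(L,P)=\theta_3^{n+4}(1-2\lambda)f_P(t)$, where $f_P$ is a polynomial of degree at most $k$.
\item If $u\in L_4$, then $\Theta_u(1)/\theta_3^n$ is a polynomial in $\lambda$ of degree at most $2k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi=\Theta_z(P)/\theta_3^{n+4e}$, where $z=0$ in (1) and (2), and $z=u$ in (3). The vectors of $L+z/2$ have integral norms. By \eqref{eq:Poisson}, both $\phi(\tau)$ and $\phi(-1/\tau)$ are power series in $q$. Hence $\phi$ is invariant under $\Gamma(2)$ and holomorphic at the cusps $\infty$ and $0$. It is meromorphic at the cusp $1$, so it is a polynomial in $\lambda$. Its degree is the order of the pole of $\phi(1-1/\tau)$ at $q=0$.

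The vectors of $S$ have norm at least $n/4-2k$, and $\theta_2=2q^{1/4}+\cdots$. Thus the degree is at most $2k+e$ when $z=0$. In this case $\phi(-1/\tau)=(-1)^e\phi(\tau)$, which gives (1) and (2). For $x\in S$ we have $x+u\in S$ and
\begin{equation}\label{eq:mid}
(x+u/2,x+u/2)=\frac{(x,x)+(x+u,x+u)}{2}-1.
\end{equation}
So the vectors of $S+u/2$ have norm at least $n/4-2k-1$, which gives (3).
\end{proof}

We now turn to defect $3$. The next proposition expresses the second moments of $L_4$ in terms of $G$.

\begin{proposition}\label{Prop:moments}
Let $L$ be a unimodular lattice of rank $n$, minimum at least $3$ and defect at most $3$. Put $\mu=\tr(G)/n$ and
\begin{equation}\label{eq:ab}
c=n^3-138n^2+6419n-100677, \qquad a=2n-96, \qquad b=\frac23(n\mu-4c).
\end{equation}
Then for all $x\in L\otimes\RR$ we have
$$
\sum_{u\in L_4}(u,x)^2=aG[x]+b(x,x).
$$
\end{proposition}

\begin{proof}
Up to terms of order $q^5$,
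\begin{align*}
\theta_3^n&=1+2nq+2n(n-1)q^2+\tfrac43n(n-1)(n-2)q^3+\left(\tfrac23n(n-1)(n-2)(n-3)+2n\right)q^4,\\
\theta_3^nt&=q+(2n-24)q^2+(2n^2-50n+300)q^3+\left(\tfrac43n^3-52n^2+\tfrac{1952}3n-2624\right)q^4,\\
\theta_3^nt^2&=q^2+(2n-48)q^3+(2n^2-98n+1176)q^4,\\
\theta_3^nt^3&=q^3+(2n-72)q^4.
\end{align*}
Since $L_1$ and $L_2$ are empty, the polynomial in Lemma \ref{Lem:poly} (1) is
$$
f(t)=1-2nt+2n(n-23)t^2+\alpha t^3
$$
for some $\alpha$. It follows that
\begin{align*}
\abs{L_3}&=\tfrac43n(n^2-69n+1208)+\alpha,\\
\abs{L_4}&=2n(n^3-94n^2+2783n-24425)+(2n-72)\alpha.
\end{align*}
Eliminating $\alpha$, we get
\begin{equation}\label{eq:L4}
\abs{L_4}=(2n-72)\abs{L_3}-\frac23nc.
\end{equation}

Let $P$ be a harmonic quadratic form. The series $\Theta(L,P)$ is divisible by $q^3$. By Lemma \ref{Lem:poly} (2) it is a multiple of
$$
\theta_3^{n+4}(1-2\lambda)t^3=q^3+(2n-96)q^4+\cdots.
$$
Hence $\sum_{u\in L_4}P(u)=a\sum_{v\in L_3}P(v)$ for all such $P$. This means that $\sum_{u\in L_4}(u,x)^2-aG[x]$ is a constant multiple of $(x,x)$. Taking traces and using \eqref{eq:L4}, we find that the constant is
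$$
\frac{4\abs{L_4}-3a\abs{L_3}}{n}=2\abs{L_3}-\frac83c=b. \qedhere
$$
\end{proof}

Without the design property, the set $W(u)$ may be empty, and then Lemma \ref{Lem:frame} (3) says nothing about $m(u)$. The following bound covers this case.

\begin{proposition}\label{Prop:38}
Let $L$ be a unimodular lattice of rank $n\geq 56$, minimum at least $3$ and defect at most $3$. Then $m(u)\leq 38$ for every $u\in L_4$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:poly} there is a polynomial $D$ of degree at most $7$ such that
$$
\theta_3^nD(\lambda)=\Theta(L,1)-\Theta_u(1)=2\sum_{\substack{x\in L\\ (x,u)\text{ odd}}}q^{(x,x)}.
$$
Formula \eqref{eq:mid} also holds for $x\in L$. It shows that $\pm u/2$ are the only vectors of norm less than $2$ in $L+u/2$. By \eqref{eq:Poisson},
$$
D(1-\lambda)=\frac{\Theta(L,1)-\Theta(L+u/2,1)}{\theta_3^n}=1-(2n+2)q+O(q^2).
$$
Thus $D(1)=1$ and $D'(1)=(n+1)/8$.

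Suppose that every $x\in L$ with $(x,u)$ odd has norm at least $6$. Then $D(\lambda)=\lambda^6(\beta+\gamma\lambda)$ with $\beta\geq0$. The two conditions at $\lambda=1$ read $\beta+\gamma=1$ and $6\beta+7\gamma=(n+1)/8$. They give $\beta=(55-n)/8<0$, a contradiction. So some $x\in L$ of norm at most $5$ has odd inner product with $u$, and we apply Lemma \ref{Lem:frame} (2).
\end{proof}

\section{A splitting criterion}\label{Sec:norm four}
This section uses neither unimodularity nor the defect. When $m(u)=22$, the signs in Lemma \ref{Lem:frame} (3) identify $W(u)$ with a set of binary words of length $22$; binary codes were attached to vectors of norm $4$ in \cite{NV03}. We first show that the same description is available when up to three of the vectors $r_i$ are missing.

\begin{lemma}\label{Lem:completion}
Let $L$ be a lattice of rank at least $23$ and minimum at least $3$. Let $u\in L_4$ satisfy $19\leq m(u)\leq 22$. Then the system $u,r_1,\dots,r_m$ of Lemma \ref{Lem:frame} extends to an orthogonal system $u,r_1,\dots,r_{22}$ in $L\otimes\RR$, with $(r_i,r_i)=2$ for all $i$, such that every $w\in W(u)$ has the form
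\begin{equation}\label{eq:cube}
w=\frac14u+\frac14\sum_{i=1}^{22}\epsilon_i(w)r_i, \qquad \epsilon_i(w)=\pm1.
\end{equation}
\end{lemma}

\begin{proof}
Put $j=22-m$ and $\eta(w)=\prod_{i\leq m}\epsilon_i(w)$. For $w,w'\in W(u)$, let $d$ be the number of $i\leq m$ with $\epsilon_i(w)\neq\epsilon_i(w')$, and put $T=8(\rho(w),\rho(w'))$. Lemma \ref{Lem:frame} (3) gives $8(w,w')=2+m-2d+T$. Therefore
$$
T\equiv j+2d \bmod 4, \qquad \abs{T}\leq j, \qquad (-1)^d=\eta(w)\eta(w').
$$
The orthogonal complement of $u,r_1,\dots,r_m$ has dimension at least $j$. We choose the new vectors in this complement as follows.

If $j=0$, there is nothing to do. If $j=1$, then $T=\pm1$. The vectors $\rho(w)$ have norm $1/8$ and agree up to sign, so they have the form $\pm r_{22}/4$.

If $j=2$, then $T=\pm2$ when $\eta(w)=\eta(w')$, and $T=0$ otherwise. The vectors $\rho(w)$ have norm $1/4$ and lie on at most two orthogonal lines. So they have the form $(\pm r_{21}\pm r_{22})/4$.

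If $j=3$, then $(-1)^dT\in\{3,-1\}$. The vectors $\eta(w)\rho(w)$ have norm $3/8$, and two distinct ones have inner product $-1/8$. If there are $l$ distinct ones, their sum has norm $l(4-l)/8$, so $l\leq4$. They therefore have the same Gram matrix as $l$ of the four vertices of a regular tetrahedron centered at the origin. Hence we can choose $r_{20},r_{21},r_{22}$ so that they all have the form $(\pm r_{20}\pm r_{21}\pm r_{22})/4$.
\end{proof}

\begin{proposition}\label{Prop:split}
Let $L$ be a lattice of rank at least $23$ and minimum at least $3$. If some $u\in L_4$ satisfies $19\leq m(u)\leq22$ and $\abs{W(u)}>512$, then $O_{23}$ is an orthogonal summand of $L$.
\end{proposition}

\begin{proof}
Choose $r_1,\dots,r_{22}$ as in Lemma \ref{Lem:completion}, and put $v_i=u/2+r_i$ for all $i\leq22$. So far we know that $v_i\in L$ only for $i\leq m$.

(I) \textit{The code.} For $w\in W(u)$ define $s(w)\in\FF_2^{22}$ by $\epsilon_i(w)=(-1)^{s(w)_i}$. By \eqref{eq:cube} the map $s$ is injective, and by \eqref{eq:ip}
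\begin{equation}\label{eq:weights}
\wt(s(w)+s(w'))=12-4(w,w')\in\{8,12,16\} \qquad (w\neq w').
\end{equation}
Fix $w_0\in W(u)$, and let $C$ be the linear code spanned by
$$
X=\{s(w)+s(w_0): w\in W(u)\}.
$$
The words of $X$ and their pairwise sums have weights divisible by $4$. Hence $C$ is self-orthogonal and all its weights are divisible by $4$. The all-one word $\mathbf 1$ has weight $22$, so it is not in $C$. Since $C+\FF_2\mathbf 1$ is still self-orthogonal, we have $\dim C\leq10$.

As $\abs{X}>512$, it follows that $\abs{C}=1024$ and that $X$ contains more than half of $C$. Thus $X$ meets $X+z$ for every $z\in C$. In other words,
\begin{equation}\label{eq:diff}
\text{every $z\in C$ equals $s(w)+s(w')$ for some $w,w'\in W(u)$.}
\end{equation}
In particular, the nonzero weights of $C$ lie in $\{8,12,16\}$.

(II) \textit{The dual code has no word of weight $1$, $2$ or $3$.} For $z\in\FF_2^{22}$, let $e_l(z)$ be the $l$-th elementary symmetric function of the $22$ signs $(-1)^{z_i}$. Then
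$$
e_1=22-2\wt(z), \qquad e_1^2=22+2e_2, \qquad e_1^3=64e_1+6e_3,
$$
and therefore
$$
(e_1-6)(e_1+2)(e_1+10)=12+12e_1+12e_2+6e_3.
$$
We sum this identity over $C$. On the left only $z=0$ contributes, and it gives $12288=12\abs{C}$. On the right, $e_l$ sums to $\abs{C}B_l$, where $B_l$ is the number of words of weight $l$ in $C^\perp$. Hence $B_1=B_2=B_3=0$.

(III) \textit{All $v_i$ lie in $L$.} There are at most three coordinates with index greater than $m$. By (II), the projection of $C$ to these coordinates is surjective. Given $i>m$, choose $z\in C$ whose support $I$ contains $i$ and no other index greater than $m$. Write $z=s(w)+s(w')$ as in \eqref{eq:diff}. Then
$$
2(w-w')=\sum_{l\in I}\epsilon_l(w)r_l=\sum_{l\in I}\epsilon_l(w)v_l-\Bigl(\frac12\sum_{l\in I}\epsilon_l(w)\Bigr)u.
$$
The coefficient of $u$ is an integer because $\abs{I}$ is even. Every term other than $\epsilon_i(w)v_i$ belongs to $L$, and so $v_i\in L$.

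(IV) \textit{The summand.} Let $N$ be the sublattice generated by $u,v_1,\dots,v_{22}$, and let $\Omega$ be the sublattice generated by $N$ and $W(u)$. Both have rank $23$, and $N$ has Gram determinant $4\cdot2^{22}=2^{24}$. Since $2r_i=2v_i-u\in L$, we have a homomorphism
$$
\Omega\to(\ZZ/4\ZZ)^{22}, \qquad x\mapsto \bigl(2(x,r_i)\bigr)_{i}.
$$
It vanishes on $N$. It maps $w-w'$ to $2(s(w)+s(w'))$, it maps $2w$ to $2\cdot\mathbf 1$, and it maps $w$ to a vector with odd entries. Its image therefore has at least $2\abs{C+\FF_2\mathbf 1}=2^{12}$ elements.

Thus $[\Omega:N]\geq2^{12}$, and the Gram determinant of $\Omega$ is at most $1$. Being integral, $\Omega$ is unimodular, so it is an orthogonal summand of $L$. It has rank $23$ and minimum $3$, hence $\Omega\cong O_{23}$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{Sec:proof}
For real $x$ we write $x_+=\max(x,0)$. We introduce the convex function
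$$
\psi(x)=36+\frac16(392-x)_+.
$$

\begin{lemma}\label{Lem:convex}
Let $L$ be a unimodular lattice of rank at least $56$, minimum at least $3$ and defect at most $3$. If $O_{23}$ is not an orthogonal summand of $L$, then
$$
2m(u)\leq\psi\bigl(G[u]/4\bigr) \quad \text{for all } u\in L_4.
$$
\end{lemma}

\begin{proof}
Put $m=m(u)$. By \eqref{eq:Gu} we have $G[u]/4=\abs{W(u)}/2+4m$. There are three cases.
\begin{enumerate}
\item If $m\leq18$, then $2m\leq36\leq\psi(G[u]/4)$.
\item If $19\leq m\leq22$, then $\abs{W(u)}\leq512$ by Proposition \ref{Prop:split}. Hence $G[u]/4\leq344$, and $\psi(G[u]/4)\geq44\geq2m$.
\item If $m\geq23$, then $W(u)$ is empty by Lemma \ref{Lem:frame} (2), so $G[u]/4=4m$. The inequality $2m\leq 36+(392-4m)/6$ is equivalent to $m\leq38$, which holds by Proposition \ref{Prop:38}. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{Prop:summand}
Every unimodular lattice $L$ of rank $n\geq69$, minimum at least $3$ and defect at most $3$ has $O_{23}$ as an orthogonal summand.
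\end{proposition}

\begin{proof}
Suppose that it does not.

(I) \textit{An inequality for the eigenvalues of $G$.} Let $x_1,\dots,x_n$ be an orthonormal basis of eigenvectors of $G$, with eigenvalues $g_1,\dots,g_n\geq0$. For $u\in L_4$, the number $G[u]/4$ is the convex combination of the $g_i$ with weights $(u,x_i)^2/4$. Lemma \ref{Lem:convex} and the convexity of $\psi$ give
$$
2m(u)\leq\frac14\sum_{i=1}^n(u,x_i)^2\psi(g_i).
$$
We sum over $u$, using Lemma \ref{Lem:count} on the left and Proposition \ref{Prop:moments} on the right. The result is
\begin{equation}\label{eq:spectral}
\sum_{i=1}^n(2g_i^2-12g_i)\leq\sum_{i=1}^n\psi(g_i)(ag_i+b).
\end{equation}

The mean of the $g_i$ is $\mu$. By \eqref{eq:ab}, the mean of the $ag_i+b$ is $\frac83((n-36)\mu-c)$. We put
$$
\mu_0=24n-861, \qquad Q=96c-2\mu_0^2, \qquad \nu=\mu+\abs{\mu-\mu_0}.
$$
Then
$$
2\mu^2-12\mu-96\bigl((n-36)\mu-c\bigr)=2(\mu-\mu_0)^2+Q=2(\mu-\nu)^2+Q.
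$$
So \eqref{eq:spectral} can be rewritten as
\begin{equation}\label{eq:key}
nQ+2\sum_{i=1}^n(\nu-g_i)^2\leq\frac16\sum_{i=1}^n(392-g_i)_+(ag_i+b).
\end{equation}

(II) \textit{The number $Q$ is positive.} Put $y=n-46$, so that $y\geq23$. Then $c=y^3+71y-75$ and $\mu_0=24y+243$, whence
$$
Q=96y^3-1152y^2-16512y-125298.
$$
This equals $53550$ at $y=23$, and $Q/y^3$ increases with $y$. Thus $Q>0$.

(III) \textit{A bound for the right side of \eqref{eq:key}.} We claim that
\begin{equation}\label{eq:pointwise}
(392-g)(ag+b)\leq12(\nu-g)^2 \qquad \text{for } 0\leq g\leq392.
\end{equation}
By the definition of $\nu$ we have $\nu\geq\mu_0\geq795$ and $2\mu\leq\nu+\mu_0$. Hence
$$
ag+b\leq392a+\frac n3(\nu+\mu_0)-\frac83c=\frac{n\nu}3-\frac{8y^3-24y^2-3131y-7074}{3}.
$$
The cubic in the numerator equals $5553$ at $y=23$, and its quotient by $y^3$ increases with $y$. So $ag+b\leq n\nu/3$. Since $\nu\geq784$, we also have
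$$
392(\nu-g)^2-(392-g)\nu^2=g(\nu^2-784\nu+392g)\geq0.
$$
These two estimates give
$$
(392-g)(ag+b)\leq\frac{392n}{3\nu}(\nu-g)^2.
$$
Finally, $36\nu-392n\geq 36\mu_0-392n=472n-30996>0$. This proves \eqref{eq:pointwise}.

By \eqref{eq:pointwise}, the right side of \eqref{eq:key} is at most $2\sum_i(\nu-g_i)^2$. Hence $Q\leq0$, which contradicts (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lattice $3O_{23}$ has rank $69$, minimum $3$ and defect $3$. Conversely, let $L$ satisfy the hypotheses of the theorem, with $n\geq69$. By Proposition \ref{Prop:summand} we can write $L=O_{23}\oplus L'$. The unimodular lattice $L'$ has rank at least $46$, minimum at least $3$ and defect at most $2$. Its defect equals $2$ by Lemma \ref{Lem:Elkies}. It is odd, because $\sigma(L')\geq 30$ while the zero vector is characteristic in an even lattice. Lemma \ref{Lem:NV} now gives $L'\cong2O_{23}$.
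\end{proof}

\begin{remark}
If $L$ has roots, then the vectors $v-u/2$ with $v\in V(u)$ need not form a system of type $mA_1$. Lemma \ref{Lem:frame} fails in this case, and with it the arguments of \S\ref{Sec:norm four}.
\end{remark}

\section{Applications}\label{Sec:applications}
\subsection{Ternary self-dual codes}
Theorem \ref{th:main} says that a unimodular lattice of rank $n\geq70$ and minimum at least $3$ has a characteristic vector of norm at most $n-32$. For lattices built from ternary codes, short characteristic vectors correspond to words of large weight.

\begin{corollary}
Every ternary self-dual code of length $n\geq72$ and minimum weight at least $9$ contains a word of weight at least $3n/4+12$.
\end{corollary}

\begin{proof}
Let $C$ be such a code, and let $w$ be the largest weight of a word of $C$. The lattice
$$
L=\{x/\sqrt3 : x\in\ZZ^n,\ x \bmod 3\in C\}
$$
is unimodular and has minimum $3$. A vector $x/\sqrt3\in L$ is characteristic exactly when all coordinates of $x$ are odd. The shortest such lift of a codeword has entries $\pm1$ on its support and $\pm3$ elsewhere. Thus $\sigma(L)=3n-8w/3$ and $k(L)=w/3-n/4$. By Theorem \ref{th:main} we have $k(L)\geq4$.
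\end{proof}

\subsection{Definite four-manifolds}
Let $Y$ be an oriented integral homology three-sphere with Heegaard Floer correction term $d(Y)$. Let $X$ be a smooth compact negative definite four-manifold with boundary $Y$. The negative of the intersection form of $X$ defines a unimodular lattice $L$. Ozsv\'ath and Szab\'o \cite[Theorem 9.6]{OS03} proved that
$$
b_2(X)-(\xi,\xi)\leq4d(Y)
$$
for every characteristic vector $\xi\in L$. In our notation this says $2k(L)\leq d(Y)$, so Theorem \ref{th:main} has the following consequence.

\begin{corollary}
Assume that $d(Y)\leq6$ and that $H_2(X,\ZZ)$ has no class of square $-1$ or $-2$. Then $b_2(X)\leq69$. If $b_2(X)=69$, then $d(Y)=6$ and the intersection form of $X$ is the negative of $3O_{23}$.
\end{corollary}

\end{document}
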